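\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sh}{{\mathfrak G}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A Short Proof of the Chern-Weil Isomorphism]{A Short Proof of the Chern-Weil Isomorphism\\ for the Equivariant Brauer Group}
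\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Bouwknegt, Carey and Ratnam that identifies the $\R^n$-equivariant Brauer group of a principal torus bundle with a dimensionally reduced \v Cech cohomology group, and the forgetful map with a connecting homomorphism. We embed the dimensionally reduced complex in the continuous cochains of an \'etale groupoid. This one embedding yields both isomorphisms in the theorem, and their compatibility.
\end{abstract}

\maketitle

% ==========================================================================
\section{Introduction}

Stable separable continuous trace C*-algebras with spectrum $X$ are classified by their Dixmier-Douady classes in $\check H^3(X,\underline\Z)$ \cite{DD}. If a locally compact group $G$ acts on $X$, such algebras, equipped with actions covering the given one, form the equivariant Brauer group $\Br_G(X)$ of \cite{CKRW}. In the Mathai-Rosenberg approach to T-duality \cite{MR1,MR2} one has a principal $\T^n$-bundle $\pi:X\to Z$, and $G=\R^n$ acts through $\T^n=\R^n/\Z^n$. The classes with trivial Mackey obstruction were described cohomologically in \cite{RW93,PRW}. Bouwknegt, Carey and Ratnam \cite{BCR} described all of $\Br_{\R^n}(X)$, using a three column \v Cech complex on $Z$ that was introduced in \cite{BR} as an analogue of the de Rham complex of \cite{BHM}.

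Their proof, the only one we know of, rests on three earlier theories. Injectivity is reduced to the classification theorem and Gysin sequence of Packer, Raeburn and Williams \cite{PRW}. The cocycle identity and surjectivity go through Tu's cohomology of $\R^n\ltimes X$ \cite{Tu}, surjectivity also requiring the realisation of twists in \cite{KMRW}. The statement about integer cohomology is deduced from the description in \cite{MR2} of the kernel and image of the forgetful map. Long cocycle calculations connect these theories to each other.

Our aim is to give a proof that uses none of them. From operator algebras we need only the basic properties of the unitary group recalled in Section 2, and there is just one cochain calculation, which takes five lines (Lemma \ref{identity}). Section 3 recalls the three column complex. In Section 4 we attach a groupoid to the bundle, in Section 5 we compare its cochains with the three column complex, and the main theorem is proved in Section 6.

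% --------------------------------------------------------------------------
\subsection{The main theorem}

The \emph{Euler vector} of $\pi:X\to Z$ is the class in $\check H^2(Z,\underline\Z^n)$ that classifies it. As in \cite{BCR}, we write $\check H^3(X,\underline\Z)|_{\pi^{0,3}=0}$ for the kernel of the Leray-Serre edge map, that is, the group of classes that restrict to zero on every fibre. The sheaf of continuous $\T$-valued functions is $\mathcal S$. Manifolds are second countable.

\begin{theorem}[{\cite[Thm 1.3]{BCR}}]\label{main}
Let $\pi:X\to Z$ be a principal $\T^n$-bundle over a smooth manifold. There are an open cover $\U$ of $X$ and a cocycle $F\in\check Z^2(\pi(\U),\underline\Z^n)$ with the following properties.
\begin{itemize}
\item[(1)] $F$ represents the Euler vector.
\item[(2)] Each stable separable continuous trace C*-algebra with spectrum $X$ is trivial over each member of $\U$.
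\item[(3)] The cohomology groups $\HH^k_F$, $k\geq 0$, of the three column complex of Definition \ref{complex} fit into a commutative diagram
\[
\xymatrix{
\Br_{\R^n}(X)\ar[r]\ar[d]^{\cong}&\check H^3(X,\underline\Z)|_{\pi^{0,3}=0}\ar[d]^{\cong}\\
\HH^2_F(\pi(\U),\mathcal S)\ar[r]&\HH^3_F(\pi(\U),\underline\Z),
}
\]
in which the upper arrow takes the Dixmier-Douady class and the lower arrow is the connecting homomorphism for $0\to\Z\to\R\to\T\to0$.
\end{itemize}
\end{theorem}

Restrict the groupoid $\R^n\ltimes X$ to local sections of $\pi$ over a good cover $\W$ of $Z$. The result is an \'etale groupoid $\G$ with isotropy $\Z^n$, whose spaces of composable arrows have contractible components. Because of this, globally continuous cochains on $\G$ suffice, and covers never have to be refined. We construct maps
\begin{align*}
&\HH^2_F(\W,\mathcal S)\stackrel{J}{\longrightarrow}H^2(\G,\T)\stackrel{\Omega}{\longleftarrow}\Br_{\R^n}(X),\\
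&\HH^3_F(\W,\underline\Z)\stackrel{J}{\longrightarrow}H^3(\G,\Z)\stackrel{\theta}{\longrightarrow}\check H^3(X,\underline\Z),
\end{align*}
where $\Omega$ and $\theta$ are isomorphisms and $J$ is a cochain map that is natural in the coefficients. Locally on $Z$, the map $J$ is the inclusion of the part of $H^\bullet(\Z^n)$ of degree at most two. Hence it is bijective in degree two, while in degree three it is injective and its image consists of the classes vanishing on the fibres. The square commutes by naturality.

Several ingredients have earlier sources. Daenzer \cite[Sect 4]{Dae} used the groupoid $\G$, viewed as a $\Z^n$-gerbe, and its equivalence with $\R^n\ltimes X$. The isomorphism $\Omega$ is a concrete instance of the description of groupoid Brauer groups by twists and their invariance under equivalence \cite{KMRW}, although we prove it directly. Representatives of Brauer classes that are locally induced algebras appear in \cite{BCR2}. In degree two our formula for $J$ is the formula for a Tu-\v Cech cocycle found in the surjectivity proof of \cite[Cor 8.15]{BCR}, and related cochain models built from Steenrod's cup-one product occur in \cite{GM,Fra}. Our contribution is to extend that formula to a cochain map in all degrees and for all coefficients, and to derive the whole theorem from its local behaviour.

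% ==========================================================================
\section{Preliminaries}

\subsection{Continuous Trace C*-Algebras and Their Actions}\label{algebras}

Let $\K$ be the compact operators on a separable infinite dimensional Hilbert space $\Hil$. Give $U(\Hil)$ the strong topology and $\Aut\K$ the point-norm topology. Then $\Ad:U(\Hil)\to\Aut\K$ is a principal $\T$-bundle, and $U(\Hil)$ is contractible \cite{DD}, \cite[Chs 1 and 4]{RW}. We use these facts in the following form.
\begin{itemize}
\item[(a)] Over a contractible manifold every fibre bundle is trivial, and so every continuous map to $\Aut\K$ lifts continuously to $U(\Hil)$.
\item[(b)] Over any manifold every bundle with fibre $\Hil$ and structure group $U(\Hil)$ is trivial.
\end{itemize}

A stable separable continuous trace algebra with spectrum $X$ is the algebra $A=\Gamma_0(E)$ of sections vanishing at infinity of a locally trivial bundle $E\to X$ with fibre $\K$. If $E$ has transition functions $\Ad v_{\lambda\mu}$, from the chart $\lambda$ to the chart $\mu$, then its Dixmier-Douady class is the image of $[v_{\mu\nu}v_{\lambda\mu}v_{\lambda\nu}^*]$ under the connecting map $\check H^2(X,\mathcal S)\to\check H^3(X,\underline\Z)$.

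Let $\tau$ denote the action of $\R^n$ on functions on $X$. Consider pairs $(A,\alpha)$, where $\alpha$ is a strongly continuous action of $\R^n$ on $A$ with $\alpha_g(fa)=\tau_g(f)\alpha_g(a)$ for $f\in C_b(X)$. An action is \emph{exterior equivalent} to $\alpha$ if it has the form $\Ad w_g\circ\alpha_g$, for a strictly continuous map $w:\R^n\to UM(A)$ satisfying
\begin{equation}\label{exterior}
w_{g+h}=w_g\,\alpha_g(w_h).
\end{equation}
The group $\Br_{\R^n}(X)$ consists of these pairs modulo $C_0(X)$-isomorphism and exterior equivalence. Its product is the fibrewise tensor product and its identity is $[C_0(X,\K),\tau]$ \cite{CKRW,RW}.

We pass freely between algebras and bundles. Since $\alpha_g$ carries the sections vanishing at $x$ to those vanishing at $g\cdot x$, the formula $g\cdot a(x)=\alpha_g(a)(g\cdot x)$ defines a continuous action on $E$ by isomorphisms of fibres. Conversely such an action on $E$ defines an action $\alpha$, whose strong continuity is seen on compactly supported sections. In the same way, a strictly continuous map $w:\R^n\to UM(A)$ is a family of unitary multipliers $w_g(x)$ of the fibres that is, in each chart, a continuous $U(\Hil)$-valued function of $(g,x)$.

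\subsection{\v Cech and Groupoid Cochains}\label{cochains}

Throughout, $\A$ is one of $\Z,\R,\T$, and $\Sh$ is the corresponding sheaf $\underline\Z,\mathcal R,\mathcal S$ of continuous $\A$-valued functions. We write $\T$ additively until Section 6. Covers are indexed families, and \v Cech cochains are defined on all ordered tuples of indices. A cover is \emph{good} if its nonempty finite intersections are contractible. For $V$ open, $\W\cap V$ denotes the cover $\{W_\lambda\cap V\}$ of $V$.

\begin{lemma}\label{cone}
If $V$ is contained in a member $W_\nu$ of $\W$, then
\[0\to C(V,\A)\to\check C^0(\W\cap V,\Sh)\to\check C^1(\W\cap V,\Sh)\to\cdots\]
is exact.
\end{lemma}
\begin{proof}
A contracting homotopy is $(h\phi)_{\lambda_0\dots\lambda_{k-1}}=\phi_{\nu\lambda_0\dots\lambda_{k-1}}$.
\end{proof}

For a topological groupoid $\G$, let $\G^{(k)}$ be the space of strings of $k$ composable arrows. We number the objects of a string $0,\dots,k$, and write $\gamma_{ab}$ for its arrow from $a$ to $b$, so that $\gamma_{02}=\gamma_{12}\gamma_{01}$. Numerical subscripts on a function mean evaluation on the corresponding substring; for example $c_{02}=c(\gamma_{02})$. The groups $H^k(\G,\A)$ are the cohomology of
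\[C^k(\G,\A)=C(\G^{(k)},\A),\qquad(\partial c)_{0\dots k+1}=\sum_a(-1)^ac_{0\dots\hat a\dots k+1}.\]
If $c$ has degree $k$ and $c'$ is integer valued of degree $k'$, we put $c\cup c'=c_{0\dots k}\,c'_{k\dots k+k'}$. This product is associative, and $\partial(c\cup c')=\partial c\cup c'+(-1)^kc\cup\partial c'$. We use the same notation for \v Cech cochains. Two standard facts will be needed.
\begin{itemize}
\item[(c)] Continuous functors related by a continuous natural transformation induce the same map on $H^\bullet(\,\cdot\,,\A)$. Indeed, the transformation is a simplicial homotopy \cite[Sect 2]{Seg}, and its prism operator preserves continuous cochains.
\item[(d)] For an abelian group $M$ with trivial action, $H^\bullet(\Z^n,M)$ is the tensor product of $M$ with the exterior algebra generated, under cup product, by the coordinate functions on $\Z^n$. This is the cohomology of the torus $B\Z^n$.
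\end{itemize}

% ==========================================================================
\section{Dimensionally Reduced Cohomology}

Here we recall the complex of \cite{BR} and \cite[Sect 3]{BCR}, in additive notation. Components of vectors are written as superscripts, and $a\otimes b$ is the matrix with entries $a^ib^j$. Given an open cover $\W$ and $F\in\check Z^2(\W,\underline\Z^n)$, put
\[C(F)_{0123}=F_{012}\otimes F_{023}-F_{123}\otimes F_{013}.\]

\begin{defn}\label{complex}
The group $C^k_F(\W,\Sh)$ consists of triples $(\phi,\psi,\chi)$, where
\[\phi\in\check C^k(\W,\Sh),\qquad\psi_l\in\check C^{k-1}(\W,\Sh),\qquad\chi_{ij}\in\check C^{k-2}(\W,\Sh)\]
for $1\leq l\leq n$ and $1\leq i<j\leq n$, and cochains of negative degree are zero. The differential is $D_F(\phi,\psi,\chi)=(\phi',\psi',\partial\chi)$, where
\begin{align*}
\phi'&=\partial\phi+(-1)^{k+1}\Big(\sum_l\psi_l\cup F^l+\sum_{i<j}\chi_{ij}\cup C(F)^{ij}\Big),\\
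\psi'_l&=\partial\psi_l+(-1)^k\Big(\sum_{i<l}\chi_{il}\cup F^i-\sum_{j>l}\chi_{lj}\cup F^j\Big).
\end{align*}
Its cohomology is denoted $\HH^k_F(\W,\Sh)$.
\end{defn}

In \cite{BCR} the triple is written $(\phi^{k0},\phi^{(k-1)1},\phi^{(k-2)2})$. For the cocycles $F$ that we use, $D_F^2=0$ will follow from Lemma \ref{chainmap}. The subcomplexes
\begin{equation}\label{filtration}
0\subset\{\psi=\chi=0\}\subset\{\chi=0\}\subset C^\bullet_F(\W,\Sh)
\end{equation}
have as successive quotients direct sums of shifted \v Cech complexes. If $\W$ is good, every $\T$-valued cochain has a real lift, and the \emph{connecting homomorphism} $\HH^k_F(\W,\mathcal S)\to\HH^{k+1}_F(\W,\underline\Z)$ applies $D_F$ to a real lift of a cocycle.

% ==========================================================================
\section{The Groupoid of a Principal $\T^n$-Bundle}

\begin{lemma}\label{cover}
There is a cover $\U=\{U_\lambda\}$ of $X$ by contractible open sets such that $\pi(\U)=\{\pi(U_\lambda)\}$ is a good cover of $Z$.
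\end{lemma}
\begin{proof}
Take a good cover of $Z$ \cite[Thm 5.1]{BT}, and identify $\pi^{-1}(W)$ with $W\times\T^n$ for each member $W$. Use the sets $W\times O$, where $O$ runs through a finite cover of $\T^n$ by contractible open sets. Their images form the original good cover with its members repeated.
\end{proof}

Fix any cover as in the lemma; those of the ``standard setup'' of \cite{BCR} are examples. Put $W_\lambda=\pi(U_\lambda)$ and $\W=\pi(\U)$. As $\W$ is good, we can choose continuous sections $\sigma_\lambda:W_\lambda\to X$ and continuous maps $s_{\lambda\mu}:W_{\lambda\mu}\to\R^n$ with
\[s_{\lambda\mu}(z)\cdot\sigma_\mu(z)=\sigma_\lambda(z),\qquad s_{\lambda\lambda}=0.\]
The $s_{\lambda\mu}$ lift the transition functions of $X$, so $F:=\partial s$ is a $\Z^n$-valued cocycle representing the Euler vector. Together with (a), this proves parts (1) and (2) of Theorem \ref{main}.

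\begin{defn}
The groupoid $\G$ has object space $\coprod_\lambda W_\lambda$. Its arrows are the tuples $\gamma=(\lambda,\mu,z,t)$ with $z\in W_{\lambda\mu}$, $t\in\R^n$ and $t\cdot\sigma_\lambda(z)=\sigma_\mu(z)$. Such an arrow goes from $(\lambda,z)$ to $(\mu,z)$, and composition adds the entries $t$. For $V\subset Z$ open, $\G_V$ is the subgroupoid on which $z\in V$.
\end{defn}

The function $m(\gamma):=t+s_{\lambda\mu}(z)$ takes values in $\Z^n$, and the coordinates $m_{01},\dots,m_{k-1,k}$ give a homeomorphism
\begin{equation}\label{nerve}
\G^{(k)}\cong\coprod_{\lambda_0,\dots,\lambda_k}W_{\lambda_0\dots\lambda_k}\times(\Z^n)^k.
\end{equation}
Thus the components of $\G^{(k)}$ are contractible manifolds. We regard \v Cech cochains for $\W$ as cochains on $\G$ that do not depend on these coordinates. Since $t$ is additive, $\partial m=\partial s$, that is,
\begin{equation}\label{dm}
m_{12}-m_{02}+m_{01}=F_{012}.
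\end{equation}

To recover $X$ from $\G$, consider the surjective local homeomorphism
\[p:Y=\R^n\times\G^{(0)}\to X,\qquad p(g,\lambda,z)=g\cdot\sigma_\lambda(z).\]
Two points $y=(g,\lambda,z)$ and $y'=(g',\mu,z)$ have the same image exactly when
\[\gamma(y,y'):=(\lambda,\mu,z,g-g')\]
is an arrow, and $\gamma(y',y'')\gamma(y,y')=\gamma(y,y'')$. The $(k+1)$-fold fibre product of $Y$ over $X$ is therefore
\begin{equation}\label{fibreproduct}
Y^{[k+1]}\cong\R^n\times\G^{(k)}.
\end{equation}
The covering map $p:\R^n\times W_\lambda\to\pi^{-1}(W_\lambda)$ has a section $\ell_\lambda$ over the contractible set $U_\lambda$. Evaluation on the arrows $\gamma(\ell_\lambda(x),\ell_\mu(x))$, for $x\in U_{\lambda\mu}$, defines a cochain map
\[\theta:C^\bullet(\G,\A)\to\check C^\bullet(\U,\Sh),\]
which is natural in $\A$.

\begin{lemma}\label{leray}
For $V=Z$ and for $V=W_\nu$, the map $\theta$ induces isomorphisms $H^k(\G_V,\Z)\cong\check H^k(\pi^{-1}(V),\underline\Z)$. These commute with restriction.
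\end{lemma}
\begin{proof}
Let $V=Z$. By \eqref{nerve} and \eqref{fibreproduct}, the spaces $Y^{[k+1]}$ have contractible components and $C^k(\G,\Z)=C(Y^{[k+1]},\Z)$. The claim is thus Leray's theorem on acyclic covers, with $p$ in place of an open cover, and the usual proof applies as follows.

Let $\mathcal I^\bullet$ be the canonical flabby resolution of $\underline\Z$ on $X$ \cite[Ch II]{God}, so that $\mathcal I^q(O)=\prod_{x\in O}I^q_x$ for certain groups $I^q_x$. Form the double complex of sections over $Y^{[k+1]}$ of the pullback of $\mathcal I^q$. For fixed $q$, it is the product over $x\in X$ of the $I^q_x$-valued cochain complexes of the simplices with vertex sets $p^{-1}(x)$, so it resolves $\mathcal I^q(X)$. For fixed $k$, it resolves $C(Y^{[k+1]},\Z)$, by contractibility. Hence $C(Y^{[\bullet+1]},\Z)$ computes the sheaf cohomology of $\underline\Z$ on $X$, which is its \v Cech cohomology. Pulling the double complex back along $\ell:\coprod U_\lambda\to Y$ shows that this isomorphism is induced by $\theta$.

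The same proof works over $W_\nu$, because $\W\cap W_\nu$ is good. Finally, $\theta$ commutes with restriction on cochains.
\end{proof}

% ==========================================================================
\section{Comparison With Groupoid Cohomology}

By \eqref{dm}, $F$ becomes a coboundary on $\G$. The next lemma accounts in a similar way for the term $C(F)$ in $D_F$. Define a 2-cochain on $\G$, with values in integer matrices, by
\[B_{012}=F_{012}\otimes m_{02}-m_{12}\otimes m_{01}.\]

\begin{lemma}\label{identity}
We have $\partial B^{ij}=F^i\cup m^j-F^j\cup m^i-C(F)^{ij}$.
\end{lemma}
\begin{proof}
By $\partial F=0$ and \eqref{dm}, the coboundaries of the two terms of $B$ are
\begin{align*}
&F_{123}\otimes m_{13}+(F_{013}-F_{023})\otimes m_{03}-F_{012}\otimes m_{02}\\
&\qquad=F_{123}\otimes(m_{13}-m_{03})+F_{012}\otimes(m_{03}-m_{02})\\
&\qquad=F_{123}\otimes(F_{013}-m_{01})+F_{012}\otimes(m_{23}-F_{023}),\\
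&m_{23}\otimes(m_{12}-m_{02})+(m_{13}-m_{12})\otimes m_{01}\\
&\qquad=m_{23}\otimes(F_{012}-m_{01})+(m_{23}-F_{123})\otimes m_{01}.
\end{align*}
Their difference is $F_{012}\otimes m_{23}-m_{23}\otimes F_{012}-C(F)_{0123}$.
\end{proof}

For $V\subset Z$ open, abbreviate $C^\bullet_F(\W\cap V,\Sh)$ to $C^\bullet_F(V)$. Define $J:C^k_F(V)\to C^k(\G_V,\A)$ by
\begin{equation}\label{J}
J(\phi,\psi,\chi)=\phi+\sum_l\psi_l\cup m^l+\sum_{i<j}\chi_{ij}\cup B^{ij}.
\end{equation}
This map is natural in both $V$ and $\A$.

\begin{lemma}\label{chainmap}
The map $J$ is injective and $\partial J=JD_F$. In particular $D_F^2=0$.
\end{lemma}
\begin{proof}
The Leibniz rule gives
\[\partial J(\phi,\psi,\chi)=J(\partial\phi,\partial\psi,\partial\chi)+(-1)^{k+1}\sum_l\psi_l\cup\partial m^l+(-1)^k\sum_{i<j}\chi_{ij}\cup\partial B^{ij},\]
which is $JD_F(\phi,\psi,\chi)$ by \eqref{dm} and Lemma \ref{identity}. Suppose $J(\phi,\psi,\chi)=0$. Take a string whose last three objects coincide and whose last two arrows have coordinates $a,b\in\Z^n$, in that order. There \eqref{J} reads $\phi+\sum_l\psi_lb^l-\sum_{i<j}\chi_{ij}b^ia^j$, and varying $a$ and $b$ shows that $\chi=0$. Strings whose last two objects coincide then show that $\psi=0$, and so $\phi=0$.
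\end{proof}

\begin{lemma}\label{local}
Suppose $V\subset W_\nu$. Then $J:H^k(C^\bullet_F(V))\to H^k(\G_V,\A)$ is an isomorphism for $k\leq2$, and $H^k(C^\bullet_F(V))=0$ for $k\geq3$.
\end{lemma}
\begin{proof}
Restriction to the single index $\nu$ commutes with $J$, and we claim that it does not change the cohomology of either complex. For $C^\bullet_F(V)$ this follows from Lemma \ref{cone}, the filtration \eqref{filtration} and the Five Lemma. For $\G_V$, let $\kappa(\lambda,z)$ be the arrow from $(\nu,z)$ to $(\lambda,z)$ with $m=0$. Conjugation by $\kappa$ retracts $\G_V$ onto its subgroupoid $V\times\Z^n$ with index $\nu$, and $\kappa$ is a natural transformation from this retraction to the identity. So the claim follows from (c).

We may therefore assume that the cover consists of $V$ alone. Then $F=0$ and $B^{ij}=-m^j\cup m^i$, and $C^\bullet(\G_V,\A)$ is the group cochain complex of $\Z^n$ with coefficients in $M=C(V,\A)$. By Lemma \ref{cone}, the cohomology of $C^\bullet_F(V)$ is $M$, $M^n$ and $M^{\binom n2}$ in degrees $0,1$ and $2$, and is zero otherwise. The map $J$ multiplies these copies of $M$ by $1$, $m^l$ and $-m^j\cup m^i$ $(i<j)$, respectively. Now apply (d).
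\end{proof}

\begin{prop}\label{comparison}
The map $J:\HH^k_F(\W,\Sh)\to H^k(\G,\A)$ is an isomorphism for $k\leq2$, and there is an exact sequence
\[0\to\HH^3_F(\W,\Sh)\stackrel{J}{\longrightarrow}H^3(\G,\A)\longrightarrow\prod_\nu H^3(\G_{W_\nu},\A).\]
\end{prop}
\begin{proof}
Define a complex of presheaves $Q^\bullet$ on $Z$ by the exact sequences
\begin{equation}\label{Q}
0\to C^\bullet_F(V)\stackrel{J}{\longrightarrow}C^\bullet(\G_V,\A)\to Q^\bullet(V)\to0.
\end{equation}
In each degree, the first two terms are products of presheaves $V\mapsto C(V\cap W_{\lambda_0\dots\lambda_r},\A)$. Their augmented \v Cech complexes for $\W$ are exact, by Lemma \ref{cone} applied to $W_{\lambda_0\dots\lambda_r}$. Hence so is
\[0\to Q^q(Z)\to\prod_{\nu_0}Q^q(W_{\nu_0})\to\prod_{\nu_0,\nu_1}Q^q(W_{\nu_0\nu_1})\to\cdots.\]
The \v Cech double complex of $Q^\bullet$ thus gives a first quadrant spectral sequence
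\[E_1^{r,q}=\prod_{\nu_0,\dots,\nu_r}H^q(Q^\bullet(W_{\nu_0\dots\nu_r}))\ \Longrightarrow\ H^{r+q}(Q^\bullet(Z)).\]
By Lemma \ref{local} and \eqref{Q}, $E_1^{r,q}=0$ for $q\leq2$. Therefore $H^q(Q^\bullet(Z))=0$ for $q\leq2$, and restriction embeds $H^3(Q^\bullet(Z))$ in $\prod_\nu H^3(Q^\bullet(W_\nu))$.

The long exact sequence of \eqref{Q} for $V=Z$ now shows that $J$ is bijective in degrees at most two and injective in degree three. A class in $H^3(\G,\A)$ that vanishes over every $W_\nu$ has image zero in $H^3(Q^\bullet(Z))$, so it lies in the image of $J$. The converse holds because $H^3(C^\bullet_F(W_\nu))=0$.
\end{proof}

% ==========================================================================
\section{Isomorphism With The Equivariant Brauer Group}

It remains to identify $\Br_{\R^n}(X)$ with $H^2(\G,\T)$. We first construct the map and then justify it. From now on $\T$ is the group of scalar unitaries, written multiplicatively.

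Given $(\Gamma_0(E),\alpha)$, use (a) to trivialise each $\sigma_\lambda^*E$. For an arrow $\gamma=(\lambda,\mu,z,t)$, the action of $t$ is an isomorphism $E_{\sigma_\lambda(z)}\to E_{\sigma_\mu(z)}$, and hence an element $\beta(\gamma)$ of $\Aut\K$. We call the continuous homomorphism $\beta:\G\to\Aut\K$ a \emph{restriction} of $E$. By \eqref{nerve} and (a), $\beta=\Ad u$ for a continuous map $u:\G^{(1)}\to U(\Hil)$. Define $\omega\in C^2(\G,\T)$ by
\begin{equation}\label{omega}
u_{12}u_{01}=\omega_{012}\,u_{02}.
\end{equation}
Expanding $u_{23}u_{12}u_{01}$ in two ways gives the cocycle identity
\begin{equation}\label{cocycle}
\omega_{012}\,\omega_{023}=\omega_{123}\,\omega_{013}.
\end{equation}

\begin{lemma}
The formula $\Omega[\Gamma_0(E),\alpha]=[\omega]$ defines a homomorphism $\Omega:\Br_{\R^n}(X)\to H^2(\G,\T)$.
\end{lemma}
\begin{proof}
Another lift of $\beta$ has the form $bu$ with $b\in C^1(\G,\T)$, and gives the cocycle $\omega\,\partial b$. By (a), a change of trivialisations is given by $\Ad v$ for a continuous $v:\G^{(0)}\to U(\Hil)$, and the new lift $v_1u_{01}v_0^*$ gives the same $\omega$. So $[\omega]$ depends only on the isomorphism class of the pair.

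If $\alpha_g$ is replaced by $\Ad w_g\circ\alpha_g$, put $w(\lambda,\mu,z,t)=w_t(\sigma_\mu(z))$. Then $wu$ lifts the new restriction, and \eqref{exterior} says that $w_{02}=w_{12}u_{12}w_{01}u_{12}^*$. Hence
\[(w_{12}u_{12})(w_{01}u_{01})=w_{02}u_{12}u_{01}=\omega_{012}\,w_{02}u_{02},\]
and $\omega$ is again unchanged. For a tensor product we use the lift $u\otimes u'$, whose cocycle is $\omega\omega'$.
\end{proof}

Restriction is inverted by induction. For a continuous homomorphism $\beta:\G\to\Aut\K$, let $\Ind\beta$ be the quotient of $Y\times\K$ by the relation
\[(y,T)\sim\big(y',\beta(\gamma(y,y'))T\big)\qquad\text{for }p(y)=p(y').\]
Each local section of $p$ trivialises $\Ind\beta$. Thus it is a bundle over $X$, with transition functions
\begin{equation}\label{transition}
x\mapsto\beta\big(\gamma(\ell_\lambda(x),\ell_\mu(x))\big),\qquad x\in U_{\lambda\mu}.
\end{equation}
Translation in the first factor of $Y$ covers the action of $\R^n$ on $X$ and leaves $\gamma(y,y')$ unchanged, so it gives a continuous action on $\Ind\beta$. The same construction turns a continuous homomorphism $u:\G\to U(\Hil)$ into an equivariant Hilbert bundle $\Ind u$, whose bundle of compact operators is $\Ind(\Ad u)$.

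\begin{lemma}\label{induction}
The homomorphism $\beta$ is a restriction of $\Ind\beta$. If $\beta$ is a restriction of $E$, then $E$ is equivariantly isomorphic to $\Ind\beta$.
\end{lemma}
\begin{proof}
Trivialise $\sigma_\lambda^*\Ind\beta$ using the points $(0,\lambda,z)$ of $Y$. For $\gamma=(\lambda,\mu,z,t)$ we have $((t,\lambda,z),T)\sim((0,\mu,z),\beta(\gamma)T)$, which is the first claim. For the second, regard $T\in\K$ as an element of $E_{\sigma_\lambda(z)}$ and send $((g,\lambda,z),T)$ to $g\cdot T$. This map respects $\sim$ by the definition of $\beta$. It is continuous, equivariant and an isomorphism on each fibre.
\end{proof}

\begin{prop}\label{injective}
The homomorphism $\Omega$ is injective.
\end{prop}
\begin{proof}
If $[\omega]$ is trivial, we can rescale $u$ to be a homomorphism. By Lemma \ref{induction}, $E$ is then equivariantly isomorphic to the bundle of compact operators on $\Ind u$. By (b) we may identify $\Ind u$ with $X\times\Hil$. The action becomes $g\cdot(x,\xi)=(g\cdot x,w_g(g\cdot x)\xi)$ for a continuous map $w:\R^n\times X\to U(\Hil)$, and the action law reads $w_{g+h}=w_g\tau_g(w_h)$. So $(\Gamma_0(E),\alpha)$ is isomorphic to $(C_0(X,\K),\Ad w\circ\tau)$, which represents the identity.
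\end{proof}

For surjectivity we use twisted regular representations over each $W_\nu$. We patch them together by means of step functions on $[0,1]$, a device borrowed from the theory of topological groups \cite{HM}.

\begin{prop}\label{surjective}
The homomorphism $\Omega$ is surjective.
\end{prop}
\begin{proof}
Let $\omega$ be a cocycle. It suffices to find a continuous $u$ satisfying \eqref{omega}, since then $\Ad u$ is a homomorphism and $\Ind(\Ad u)$ has class $[\omega]$ by Lemma \ref{induction}.

Fix $\nu$, and let $\gamma$ be an arrow from $(\lambda,z)$ to $(\mu,z)$ with $z\in W_\nu$. The coordinate $m$ identifies the set of arrows $\eta$ from $(\nu,z)$ to $(\lambda,z)$ with $\Z^n$, and likewise for $\mu$. We may therefore define a unitary on $\ell^2(\Z^n)$, in terms of the standard basis, by
\[u^\nu(\gamma)e_{m(\eta)}=\omega(\eta,\gamma)\,e_{m(\gamma\eta)}.\]
Here $(\eta,\gamma)$ is the string whose first arrow is $\eta$. As $\omega$ is continuous and $m$ is locally constant, $u^\nu$ is strongly continuous on $\G_{W_\nu}$. It satisfies \eqref{omega}, by \eqref{cocycle} applied to strings of three arrows beginning with $\eta$.

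Choose a locally finite partition of unity $\{\rho_\nu\}$ with $\operatorname{supp}\rho_\nu\subset W_\nu$, and a total order on the indices. Let $P_\nu(z)$ be the projection on $L^2[0,1]$ given by the indicator function of the interval
\[\Big[\sum_{\mu<\nu}\rho_\mu(z),\ \sum_{\mu\leq\nu}\rho_\mu(z)\Big).\]
For fixed $z$ these projections are mutually orthogonal and sum to $1$. Each $P_\nu$ is strongly continuous and vanishes off $\operatorname{supp}\rho_\nu$. On $\Hil=L^2[0,1]\otimes\ell^2(\Z^n)$, put
\[u(\gamma)=\sum_{\nu\,:\,z\in W_\nu}P_\nu(z)\otimes u^\nu(\gamma),\qquad\gamma=(\lambda,\mu,z,t).\]
Each summand, extended by zero, is strongly continuous, and the sum is locally finite. Composable arrows lie over the same point $z$, so $u$ is unitary and satisfies \eqref{omega} block by block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) were proved in Section 4. By Propositions \ref{comparison}, \ref{injective} and \ref{surjective},
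\[\Xi:=J^{-1}\Omega:\Br_{\R^n}(X)\to\HH^2_F(\W,\mathcal S)\]
is an isomorphism, which we take as the left vertical arrow.

Since $W_\nu$ is contractible, the inclusion of any fibre in $\pi^{-1}(W_\nu)\cong W_\nu\times\T^n$ is a homotopy equivalence. So a class in $\check H^3(X,\underline\Z)$ vanishes on all fibres if and only if it vanishes on all the sets $\pi^{-1}(W_\nu)$. Proposition \ref{comparison} for $\A=\Z$ and Lemma \ref{leray} therefore give an isomorphism
\[\theta J:\HH^3_F(\W,\underline\Z)\to\check H^3(X,\underline\Z)|_{\pi^{0,3}=0},\]
whose inverse we take as the right vertical arrow.

Finally, let $\Xi[\Gamma_0(E),\alpha]=[c]$, and rescale $u$ so that $\omega=Jc$. By Lemma \ref{induction} and \eqref{transition}, $E$ has transition functions $\Ad v_{\lambda\mu}$, where $v_{\lambda\mu}(x)=u(\gamma(\ell_\lambda(x),\ell_\mu(x)))$. Equation \eqref{omega} gives
\[v_{\mu\nu}v_{\lambda\mu}v_{\lambda\nu}^*=(\theta Jc)_{\lambda\mu\nu}.\]
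If $\tilde c$ is a real lift of $c$, then $\theta J\tilde c$ is a real lift of $\theta Jc$. The Dixmier-Douady class of $E$ is thus
\[[\partial\,\theta J\tilde c\,]=\theta J[D_F\tilde c\,].\]
Hence it lies in $\check H^3(X,\underline\Z)|_{\pi^{0,3}=0}$, and the square commutes.
\end{proof}

\begin{remark}
A partition of unity shows that $\check H^k(\W,\mathcal R)=0$ for $k>0$, so $\HH^3_F(\W,\mathcal R)=0$ by \eqref{filtration}. The lower arrow in Theorem \ref{main} is therefore surjective, and so is the upper one. This is the lifting theorem of Mathai and Rosenberg \cite[Thm 2.2]{MR2} for bundles over manifolds. It is an input to the proof in \cite{BCR}, and a consequence of the proof given here.
\end{remark}

% ==========================================================================
\end{document}
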